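\documentclass{amsart}
\usepackage{amssymb,enumerate}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Sym}{{\bf S}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fM}{{\mathfrak M}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{sit}[thm]{}

\begin{document}

\title[Degeneracy loci over local rings]{A short proof of the
Flenner--Ulrich theorem on degeneracy loci over local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\in\fm\Hom(M,N)$ be a map of finite modules over a noetherian
local ring $(A,\fm)$. Flenner and Ulrich established the expected
bounds for the dimension and the connectedness of the degeneracy loci
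of $f$. We give a short proof of their theorem, including its
$p$-ample form, from textbook commutative algebra. Grothendieck's
connectedness theorem, which the original proof quotes, is proved
along the way.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with a linear map $f:M\to N$ between finite
modules over a noetherian local ring $(A,\fm)$, and with the closed
set $D_t(f)\subseteq\Spec A$ on which $f$ has rank at most $t$ (see
\ref{defdet} for the meaning of this when the modules are not free).
There are two basic questions.
\begin{enumerate}[(I)]
\item How small can $D_t(f)$ be?
\item How well is it connected?
\end{enumerate}

For free modules, (I) is answered by Krull's principal ideal theorem
and its determinantal version, due to Eagon and Northcott \cite{EN}.
For $M=A$, $t=0$ and arbitrary $N$ the answer is the generalized
principal ideal theorem of Eisenbud--Evans \cite{EE} and Bruns
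\cite{Br}, of which Eisenbud, Huneke and Ulrich \cite{EHU} found a
simple proof.

The prototype for (II) is Grothendieck's theorem on hypersurfaces in
complete local rings \cite[Exp.~XIII]{SGA}; see also
\cite[Section~3.1]{FOV} and \cite[Chapter~19]{BS}. Steffen treated
minors of matrices in characteristic $0$ (see the introduction of
\cite{FU}). For the projective counterpart, which concerns ample
vector bundles, see Fulton--Lazarsfeld \cite{FL} and Lodh \cite{Lo}.

Flenner and Ulrich \cite{FU} answered both questions as follows. Let
$f\in\fm\Hom(M,N)$, $0\le t\le\min\{m,n\}$ and $\tau:=(m-t)(n-t)$.
{\em If $M$ and $N$ are free of ranks $m$ and $n$ at some prime $\fq$
with $\dim A/\fq=\dim A$, then $\dim D_t(f)\ge\dim A-\tau$. If they
are free of these ranks at every non-maximal prime and $\hat A$ is
connected in dimension $d$, then $D_t(f)$ is connected in dimension
$d-\tau$.} In characteristic $p$ the hypothesis on $f$ may be relaxed
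to $p$-ampleness. We reprove all of this in Theorems \ref{gendim} and
\ref{gencon}. We know of no earlier proof other than that of
\cite{FU}.

One idea is taken over from \cite{EHU} and \cite{FU}: write
$f=\sum a_if_i$ with $a_i\in\fm$, replace the $a_i$ by variables
$Y_i$, and return to $f$ by the equations $Y_i=a_i$. In \cite{FU} the
resulting generic locus is studied as a scheme over $A$. This involves
a generic determinantal ideal in a symmetric algebra, a lemma on
polynomial extensions, a change of coordinates that restores
homogeneity, the dimension formula over a complete domain, and an
irreducibility criterion for graded families.

We need none of these steps, because we start from a single fiber of
the generic locus. This is a cone over a field, and it determines a
homogeneous prime $P\subseteq A[Y]$. A chain of primes running from
$P$ through the vertex of the cone settles (I), with no completion and
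no reduction to a special case. For (II), Nakayama's lemma shows that
the same prime $P$ already accounts for the fibers over the
specializations of the given point. These two arguments make up
Section~3. Section~2 contains a direct proof of Grothendieck's theorem
that uses neither formal schemes nor vanishing or finiteness theorems
for local cohomology. A reader who prefers to quote that theorem, as
\cite{FU} does, may skip this proof.

All local rings are noetherian. We write $\kappa(\fp)$ for the residue
field at $\fp$ and $M^\vee$ for $\Hom_A(M,A)$, and we put
$\dim\emptyset=-\infty$. Following \cite{FU}, a module has {\em rank
$m$ and an isolated singularity} if it is free of rank $m$ at each
non-maximal prime. We use freely the material of Matsumura's book
\cite{Ma}, in particular Krull's principal ideal and intersection
theorems, Cohen's structure theorem and the basic properties of
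Cohen--Macaulay rings.

\section{Connectedness over local rings}

\begin{sit}\label{conn}
A closed subset $X$ of the spectrum of a local ring is {\em connected
in dimension $d$} if $\dim X>d$ and the removal of a closed subset of
dimension $<d$ never disconnects $X$. The second condition can be
restated as follows:
\[
X=X_1\cup X_2,\quad X_i\text{ closed},\quad \dim(X_1\cap X_2)<d
\quad\Longrightarrow\quad X=X_1\text{ or }X=X_2 .
\]
We apply the same term to a ring if its spectrum has the property. The
following facts are immediate.
\begin{enumerate}[(1)]
\item Connectedness in dimension $d$ implies connectedness in all
smaller dimensions. An irreducible $X$ is connected in dimension
$\dim X-1$.
\item If $X$ is connected in dimension $d$, then each irreducible
component $X_1$ has dimension $>d$. (If $X_1\neq X$, let $X_2$ be the
union of the other components; then $\dim X_1>\dim(X_1\cap X_2)\ge d$.)
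\item Let $B\to B'$ be the completion of a local ring, or an integral
extension of local rings. If the preimage of a closed set
$X\subseteq\Spec B$ is connected in dimension $d$, then so is $X$.
(The map of spectra is onto, and taking preimages preserves the
dimension of closed sets.)
\end{enumerate}
\end{sit}

The next lemma packages the usual passage to irreducible components;
compare \cite[Section~3.1]{FOV} and the beginning of the proof of
\cite[Theorem~3.10]{FU}.

\begin{lem}\label{glue}
Let $A$ be a local ring and $V\subseteq\Spec A$ a closed set such that
$V\cap V(\fp)$ is connected in dimension $\dim A/\fp-\tau-1$ for every
prime $\fp$. If $A$ is connected in dimension $d$, then $V$ is
connected in dimension $d-\tau$.
\end{lem}

\begin{proof}
The hypothesis gives $\dim(V\cap W)\ge\dim W-\tau$ for every closed
set $W$. In particular $\dim V>d-\tau$. Let $V=V_1\cup V_2$ with $V_i$
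closed and $\dim(V_1\cap V_2)<d-\tau$. If $Z$ is an irreducible
component of $\Spec A$, then $\dim Z>d$, so $V\cap Z$ is connected in
dimension $d-\tau$ and lies in $V_1$ or in $V_2$. Let $X_i$ be the
union of the components $Z$ with $V\cap Z\subseteq V_i$. Then
$\Spec A=X_1\cup X_2$ and $V\cap X_1\cap X_2\subseteq V_1\cap V_2$,
whence $\dim(X_1\cap X_2)<d$. So $X_i=\Spec A$ for some $i$, and
$V=V_i$.
\end{proof}

\begin{thm}[Grothendieck]\label{groth}
Let $B$ be a complete local ring that is connected in dimension $d$,
and let $g_1,\ldots,g_k\in B$ be non-units. Then $B/(g_1,\ldots,g_k)$
is connected in dimension $d-k$.
\end{thm}

The proof combines two classical ideas: extending sections across
codimension two, as in \cite{Ha}, and passing to the limit over the
thickenings of a hypersurface, as in \cite{SGA}.

\begin{proof}
By induction we may take $k=1$; write $g=g_1$. By Lemma \ref{glue} it
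suffices to show that $V(g)$ is connected in dimension $n-2$ when $B$
is a domain of dimension $n$. This is clear for $g=0$, so let
$g\ne0$. Then $\dim V(g)=n-1$. Suppose that $V(g)=V_1\cup V_2$ with
proper closed subsets $V_i$ whose intersection $W$ has dimension
$\le n-3$.

Write $B$ as a quotient of a complete regular local ring $S$ and lift
$g$ to $S$. The kernel of $S\to B$ generates an ideal of height
$c:=\dim S-n$ in the Cohen--Macaulay ring $S/gS$. So it contains
elements $h_1,\ldots,h_c$ such that $g,h_1,\ldots,h_c$ is a regular
sequence. The ring $R:=S/(h_1,\ldots,h_c)$ is Cohen--Macaulay of
dimension $n$, the element $g$ is a nonzerodivisor on it, and $B=R/Q$
for a minimal prime $Q$. Choose $\delta\in R$ with annihilator $Q$.

For $j\ge1$ the scheme $X_j:=\Spec R/g^jR$ is Cohen--Macaulay of
dimension $n-1$. The ideal of $W$ therefore contains a regular
sequence of length two on $R/g^jR$, so every function on
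$X_j\setminus W$ extends uniquely to $X_j$. The function $\delta$
vanishes on $X_j\setminus(V_1\cup V_2)$, since the primes in this set
do not contain $Q$. Hence there is a unique $u_j\in R/g^jR$ with
\[
u_j=\delta\ \text{ on }X_j\setminus V_2,\qquad
u_j=0\ \text{ on }X_j\setminus V_1 .
\]
By uniqueness the $u_j$ are compatible, so they come from one element
$u$ of the complete ring $R$. Pick primes $\fp_1\in V_1\setminus V_2$
and $\fp_2\in V_2\setminus V_1$ of $R$. Krull's intersection theorem
gives $u=\delta$ in $R_{\fp_1}$ and $u=0$ in $R_{\fp_2}$. Both primes
contain $Q$, so $\delta=0$ in $R_Q$. This is impossible, as $Q$ is the
annihilator of $\delta$.
\end{proof}

\section{Main technical results}

\begin{sit}\label{setup}
Let $(A,\fm)$ be a local ring, $J$ a proper homogeneous ideal of
$A[Y]=A[Y_1,\ldots,Y_k]$, and $a_1,\ldots,a_k\in\fm$. The image of an
ideal $P\subseteq A[Y]$ under the substitution $Y_i\mapsto a_i$ is
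denoted $P(a)\subseteq A$. For a prime $\fp$ of $A$ let
\[
C(\fp)\subseteq\A^k_{\kappa(\fp)}
\]
be the cone defined by $J$. Thus $J(a)\subseteq\fp$ if and only if the
residue class of $a=(a_1,\ldots,a_k)$ is a point of $C(\fp)$. Note
that $J(a)\subseteq\fm$. Throughout, $\tau\ge0$ is an integer.
\end{sit}

\begin{thm}\label{conedim}
If $\dim C(\fp)=k-\tau$, then
$\dim A/(\fp+J(a))\ge\dim A/\fp-\tau$.
\end{thm}

\begin{proof}
Fix an irreducible component of $C(\fp)$ of dimension $k-\tau$, and
let $P\subseteq A[Y]$ be the ideal of polynomials vanishing on it.
This is a homogeneous prime containing $\fp$ and $J$. The component
passes through the origin, so there is a chain of primes of length
$k-\tau$ from $P$ to $(\fp,Y)$. As $A[Y]/(\fp,Y)=A/\fp$, the chain can
be continued for $\dim A/\fp$ more steps, up to $\fM:=(\fm,Y)$. The
elements $Y_i-a_i$ lie in $\fM$, and the local ring
$B:=(A[Y]/P)_\fM$ satisfies
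\begin{equation}\label{key}
\dim B\ge\dim A/\fp+k-\tau,\qquad
B/(Y_1-a_1,\ldots,Y_k-a_k)=A/P(a).
\end{equation}
By Krull's theorem $\dim A/P(a)\ge\dim A/\fp-\tau$. It remains to note
that $P(a)\supseteq\fp+J(a)$.
\end{proof}

The chain used here is the one behind the easy half of the
Huneke--Rossi dimension formula \cite{HR}, which plays the
corresponding role in \cite{EHU}. The same ring $B$ also yields
connectedness.

\begin{thm}\label{conecon}
Suppose that $C(\fp)$ is geometrically irreducible of dimension
$k-\tau$ for every prime $\fp\ne\fm$. If $\hat A$ is connected in
dimension $d$, then $\hat A/J(a)\hat A$ and $A/J(a)$ are connected in
dimension $d-\tau$.
\end{thm}

\begin{proof}
The hypothesis on the cones passes to $\hat A$, so by \ref{conn}(3) we
may assume that $A$ is complete. By Lemma \ref{glue} it suffices to
show that $V(\fp+J(a))$ is connected in dimension $\dim A/\fp-\tau-1$
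for every prime $\fp$. This is trivial for $\fp=\fm$. For $\fp\ne\fm$
take $P$ and $B$ as in the previous proof, and write
$A[Y]/P=R=\bigoplus_j R_j$.

The completion of $B$ is $A[[Y]]/PA[[Y]]=\prod_jR_j$. This is a
domain, since the product of two nonzero lowest-degree terms is
nonzero in the domain $R$. So $\hat B$ is connected in dimension
$\dim B-1$. By Theorem \ref{groth} and \eqref{key}, the set $V(P(a))$
is connected in dimension $\dim A/\fp-\tau-1$.

We finish by showing that $V(P(a))=V(\fp+J(a))$. The inclusion
$\subseteq$ is clear, and $\fm$ lies in both sets. Let $\fp'\ne\fm$ be
a prime containing $\fp+J(a)$. Each $R_j$ is a finite $A$-module and
$\fp\subseteq\fp'$, so Nakayama's lemma gives
\[
\dim_{\kappa(\fp')}R_j\otimes_A\kappa(\fp')\ \ge\
\dim_{\kappa(\fp)}R_j\otimes_A\kappa(\fp)\qquad\text{for all }j\ge0.
\]
The Hilbert function determines the dimension, so the cone
$\Spec(R\otimes_A\kappa(\fp'))$ has dimension at least $k-\tau$. It is
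closed in $C(\fp')$, which is irreducible of dimension $k-\tau$, so
the two sets coincide. The residue class of $a$ at $\fp'$ lies on
$C(\fp')$. It is therefore a zero of $P$, that is,
$P(a)\subseteq\fp'$.
\end{proof}

\section{Codimension and connectedness of degeneracy loci}

\subsection{Maps of modules}
We use the definitions of \cite[2.2 and 4.1]{FU}.

\begin{sit}\label{defdet}
Let $f:M\to N$ be a map of finite $A$-modules. The ideal $I_{t+1}(f)$
is generated by the determinants
\[
\det\big(\varphi_\mu(f(x_\nu))\big)_{0\le\mu,\nu\le t}\,,
\qquad x_\nu\in M,\quad\varphi_\mu\in N^\vee,
\]
and $D_t(f):=V(I_{t+1}(f))$.

Suppose that $A$ has prime characteristic $p$. Let $(A',\fm')$ be the
ring $A$, viewed as an $A$-algebra through the $e$th power of the
Frobenius map, and let $-^\times$ denote the dual over $A'$. For an
element $f$ of a finite $A$-module $H$, the pair $(Af,H)$ is {\em
$p$-ample} if for $e\gg0$ the image of $f$ in
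$H':=(H\otimes_AA')^{\times\times}$ lies in $\fm'H'$.
\end{sit}

The next two theorems are \cite[Theorems 4.2 and 4.4]{FU}.

\begin{thm}\label{gendim}
Let $f:M\to N$ be a map of finite modules over a local ring $(A,\fm)$,
and put $H:=\Hom(M,N)$. Assume that
\begin{enumerate}[$(a)$]
\item $f\in\fm H$, or
\item $A$ has prime characteristic $p$ and $(Af,H)$ is $p$-ample.
\end{enumerate}
Let $0\le t\le\min\{m,n\}$ and $\tau:=(m-t)(n-t)$. If $M_\fq$ and
$N_\fq$ are free of ranks $m$ and $n$ for a prime $\fq$, then
$\dim D_t(f)\ge\dim A/\fq-\tau$. In particular,
$\dim D_t(f)\ge\dim A-\tau$ if $\dim A/\fq=\dim A$.
\end{thm}

\begin{thm}\label{gencon}
With $f$, $t$ and $\tau$ as in Theorem $\ref{gendim}$, assume $(a)$ or
$(b)$, and let $M$ and $N$ have ranks $m$ and $n$ and isolated
singularities. If $\hat A$ is connected in dimension $d$, then
$D_t(f)$ is connected in dimension $d-\tau$.
\end{thm}

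About determinantal varieties we need only the following standard
fact.

\begin{lem}\label{matrices}
Over an algebraically closed field, the matrices of rank $\le t$ form
an irreducible closed subset of codimension $\tau$ in each of these
spaces:
\begin{enumerate}[$(1)$]
\item $n\times m$ matrices, where $t\le\min\{m,n\}$ and
$\tau=(m-t)(n-t)$;
\item symmetric $m\times m$ matrices, where $t\le m$ and
$\tau=\binom{m-t+1}{2}$;
\item alternating $m\times m$ matrices, where $t\le m$ is even and
$\tau=\binom{m-t}{2}$.
\end{enumerate}
\end{lem}

\begin{proof}
The set is irreducible because it is the image of an affine space. In
(1) it consists of the products $X'X$, and in (2) and (3) of the
products $X^{\mathsf T}UX$. Here $X$ is $t\times m$, $X'$ is
$n\times t$, and $U$ is a symmetric, respectively alternating,
$t\times t$ matrix. Now write a matrix $T$ in blocks, with $T_{11}$ of
size $t\times t$. On the non-empty open subset where $T_{11}$ is
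invertible, the rank condition reads
$T_{22}=T_{21}T_{11}^{-1}T_{12}$. This expresses the $\tau$
independent entries of $T_{22}$ through the remaining ones.
\end{proof}

\begin{proof}[Proof of Theorems $\ref{gendim}$ and $\ref{gencon}$]
In case (a), choose generators $f_1,\ldots,f_k$ of $H$ and write
$f=\sum a_if_i$ with $a_i\in\fm$. Let $J\subseteq A[Y]$ be generated
by the forms
\begin{equation}\label{forms}
\det\Big(\sum_{i=1}^k\varphi_\mu(f_i(x_\nu))\,Y_i\Big)_{0\le\mu,\nu\le t}\,,
\qquad x_\nu\in M,\quad\varphi_\mu\in N^\vee .
\end{equation}
Then $J(a)=I_{t+1}(f)$. If $M_\fp$ and $N_\fp$ are free of ranks $m$
and $n$, then $H\otimes_A\kappa(\fp)$ is the space of $n\times m$
matrices over $\kappa(\fp)$. The cone $C(\fp)$ is the preimage of the
matrices of rank $\le t$ under the surjective linear map
$y\mapsto\sum y_if_i$. By Lemma \ref{matrices} it is geometrically
irreducible of dimension $k-\tau$. Now apply Theorems \ref{conedim}
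and \ref{conecon}.

In case (b), fix a large $e$ and run the same argument over $A'$. Take
for $f_1,\ldots,f_k$ generators of $H'$, and write the image of $f$ as
$\sum a_if_i$ with $a_i\in\fm'$. Each linear form
$g\mapsto\varphi(g(x))$ on $H$ induces a linear form on the double
dual $H'$, so \eqref{forms} still defines a homogeneous ideal
$J\subseteq A'[Y]$. At the primes where $M$ and $N$ are free, $H'$
agrees with $H\otimes_AA'$, so the cones there are described as
before. Finally $J(a)=I_{t+1}(f)A'$. As the Frobenius map induces the
identity on $\Spec A$, this ideal defines $D_t(f)$.
\end{proof}

\subsection{Symmetric and alternating maps}
Let $M$ and $L$ be finite $A$-modules and put $N:=\Hom(M,L)$. The
symmetric maps $M\to N$ form the submodule $\Hom(\Sym^2M,L)$ of
$\Hom(M,N)$, and the alternating maps form the submodule
$\Hom(\Lambda^2M,L)$. The following result covers
\cite[Theorems 4.7--4.10]{FU}.

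\begin{thm}
Theorems $\ref{gendim}$ and $\ref{gencon}$ hold with $H$ the module of
symmetric, respectively alternating, maps and $f\in H$. Here $t$ and
$\tau$ are as in Lemma $\ref{matrices}(2)$, respectively $(3)$, and
the freeness hypotheses are imposed on $M$ and $L$, with ranks $m$ and
$1$.
\end{thm}

\begin{proof}
Where $M$ and $L$ are free of these ranks, $H\otimes_A\kappa(\fp)$ is
the space of symmetric, respectively alternating, $m\times m$
matrices. The preceding proof then applies unchanged.
\end{proof}

\subsection{Further results}
The general statements \cite[Theorems 3.2 and 3.10]{FU} also follow
from Section~3. Let $E$ be a finite $A$-module, $f\in E^\vee$, and $I$
a proper homogeneous ideal of the symmetric algebra $\Sym(E)$. Write
$I(f)$ for the image of $I$ under the algebra map $\Sym(E)\to A$ that
extends $f$.

\begin{cor}
Let $h:(A,\fm)\to(A',\fm')$ be a local homomorphism of local rings
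with $\dim A'/\fm A'=0$ and $h\circ f\in\fm'\Hom_A(E,A')$, and let
$\tau\ge0$.
\begin{enumerate}[$(1)$]
\item Let $\fq'$ be a prime of $A'$ with $\dim A'/\fq'=\dim A$, and
put $\fq:=h^{-1}(\fq')$. If $E_\fq$ is free of rank $r$ and
$\dim(\Sym(E)/I)_\fq=r-\tau$, then $\dim A/I(f)\ge\dim A-\tau$.
\item Suppose that $\hat h:\hat A\to\hat A'$ is integral with
nilpotent kernel, that $E$ has rank $r$ and an isolated singularity,
and that the fibers of $\Spec\Sym(E)/I$ over the non-maximal primes of
$A$ are geometrically irreducible of dimension $r-\tau$. If $\hat A$
is connected in dimension $d$, then $\hat A/I(f)\hat A$ is connected
in dimension $d-\tau$.
\end{enumerate}
\end{cor}

\begin{proof}
Write $h\circ f=\sum a_if_i$, where $a_i\in\fm'$ and $f_1,\ldots,f_k$
generate the $A'$-module $\Hom_A(E,A')$. Let $J\subseteq A'[Y]$ be the
extension of $I$ along the algebra map sending $x\in E$ to
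$\sum f_i(x)Y_i$. Then $J(a)=I(f)A'$. If $E$ is free of rank $r$ at
$\fp=h^{-1}(\fp')$, the $f_i$ define a linear surjection
$\A^k\to\A^r$ over $\kappa(\fp')$. Under this surjection $C(\fp')$ is
the preimage of the fiber of $\Spec\Sym(E)/I$ at $\fp$, extended to
$\kappa(\fp')$.

(1) Since $\dim A'/\fm A'=0$, Krull's theorem gives
$\dim A'/\fa A'\le\dim A/\fa$ for every ideal $\fa$ of $A$. Taking
$\fa=\fq$ we see that $\fq$ is a minimal prime. So the fiber at $\fq$
has dimension $r-\tau$, and $\dim C(\fq')=k-\tau$. Taking $\fa=I(f)$
and using Theorem \ref{conedim} we get
$\dim A/I(f)\ge\dim A'/J(a)\ge\dim A-\tau$.

(2) Let $B$ be the quotient of $\hat A$ by a prime, and $B'$ the
quotient of $\hat A'$ by a prime lying over it. Then $B\subseteq B'$
is an integral extension of complete domains, and the non-maximal
primes of $B'$ lie over non-maximal primes of $A$. Theorem
\ref{conecon}, applied over $B'$, shows that $B'/I(f)B'$ is connected
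in dimension $\dim B-\tau-1$. By \ref{conn}(3) the same holds for
$B/I(f)B$, and Lemma \ref{glue} completes the proof.
\end{proof}

\end{document}
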